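\documentclass[DIV12]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\rel}[1]{\mathsf{#1}}
\newcommand{\totwo}{\rightarrow_{\le 2}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}

\title{Finite Open-World Query Answering\\ with Composite Keys and Bounded Cardinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite open-world query answering (FQA) asks whether a query holds in every finite extension of a database that satisfies given constraints. Amarilli and Benedikt proved it NP-complete for unary inclusion dependencies and functional dependencies, and asked how far decidability extends towards the richer constraints available in arity two. We show that composite keys, which take no part in their counting argument, change the problem once cardinalities can be bounded.

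A composite key yields an inequality $x\le yz$. We prove that solving linear constraints together with such inequalities over the natural numbers is NEXPTIME-complete. This refutes the 1996 conjecture of Givan, McAllester, Witty and Kozen that these \emph{prequadratic systems} are in NP. It also settles two problems that depended on the conjecture: consistency of XML specifications with primary keys and unary foreign keys is NEXPTIME-complete, and satisfiability of Tarskian set constraints is 2NEXPTIME-complete.

We then locate a border of decidability for FQA. Under disjunctive unary inclusion dependencies, keys and singleton relations, FQA for a fixed disjointness query is decidable, and coNEXPTIME-complete for primary keys. For unions of conjunctive queries it is undecidable with one composite key. With non-key functional dependencies it is undecidable even without disjunction, as soon as one attribute is Boolean or number restrictions may say ``at most two''.
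\end{abstract}

\section{Introduction}

Two kinds of integrity constraints recur in databases and knowledge representation. Referential constraints require a value that occurs in one place to occur in another. Number restrictions limit how many values can be associated with a given one. \emph{Open-world query answering} asks whether a query $q$ holds in every extension of a finite instance $I$ that satisfies constraints $\Sigma$. Since databases are finite, the natural version of the problem, FQA, ranges over finite extensions only. We write UQA for the unrestricted version.

The two versions coincide for inclusion dependencies \cite{Ros11} and for the guarded fragment \cite{BGO14}. Number restrictions separate them, because in a finite instance one can argue by comparing cardinalities. For inclusion dependencies and functional dependencies (FDs), both versions are undecidable \cite{CLR03}, and FQA remains so under restrictions that make UQA decidable \cite{Ros11}. Much more is possible in arity two. There, FQA is decidable for the guarded two-variable fragment with counting \cite{PH09}, which has disjunction and arbitrary numerical bounds. See \cite{ILS14,GIM18} for related description logics.

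In arbitrary arity, Amarilli and Benedikt \cite{AB15} proved that FQA is NP-complete for FDs and \emph{unary} inclusion dependencies (UIDs). They asked for an extension to disjunction, and ultimately for higher-arity counterparts of the arity-two languages. A central message of their proof is that FDs with several determining positions take no part in the counting. All the effects of finiteness come from the unary cycle rule of Cosmadakis, Kanellakis and Vardi \cite{CKV90}, and the other FDs can be satisfied by making the model large enough. For instance, if the last two positions of a ternary relation form a key, the sizes of its columns satisfy $x\le yz$. This is harmless as long as $x$, $y$ and $z$ can be scaled up together.

Scaling fails when some cardinalities are bounded. This happens as soon as a relation can be declared to hold a single value, like a nominal in a description logic or the root of an XML document. Counting then leads to \emph{prequadratic systems}: linear constraints over $\NN$ together with inequalities $x\le yz$. Givan, McAllester, Witty and Kozen \cite{GMWK} introduced them in 1996 to decide Tarskian set constraints. They proved that solvability is in NEXPTIME and conjectured that it is in NP, like integer programming. Arenas, Fan and Libkin \cite{AFL08} showed that the same problem is polynomially equivalent to the consistency of XML specifications with multi-attribute primary keys and unary foreign keys. Raya, Hamza and Kun\v{c}ak \cite{RHK23} obtained NP bounds for variants that compare a variable with a power of a single variable. To our knowledge, the gap between NP and NEXPTIME has remained open.

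\emph{The contribution of this paper is to determine the power of these inequalities, and the consequences of composite keys for reasoning about finite instances with bounded cardinalities.} Our main result is that the upper bound is the right one:

\begin{theorem}\label{thm:main}
Solvability of prequadratic systems is NEXPTIME-complete.
\end{theorem}

As $\mathrm{NP}\ne\mathrm{NEXPTIME}$, the conjecture of \cite{GMWK} is false unconditionally. The two problems that motivated it are settled as well:

\begin{corollary}\label{cor:apps}
\textup{(a)} Consistency of a DTD with multi-attribute primary keys and unary foreign keys is NEXPTIME-complete.
\textup{(b)} Satisfiability of Tarskian set constraints with constants and function symbols is 2NEXPTIME-complete.
\end{corollary}

We then return to FQA, with the disjunctive UIDs suggested by \cite{AB15} and with singleton relations. For the query that tests whether two unary relations intersect, we show that FQA is decidable under arbitrary keys, and coNEXPTIME-complete under primary keys. Two further steps each make it undecidable: allowing unions of conjunctive queries, and allowing FDs that are not keys. The second result needs no disjunction. It shows that the theorem of \cite{AB15} does not survive a single Boolean attribute. Nor does it survive the passage from ``at most one'' to ``at most two'', although this passage is harmless both in arity two and for UQA. Rosati \cite{Ros11} had exhibited a similar gap between UQA and FQA using inclusion dependencies of larger width. Other undecidability results in this area use richer existential rules \cite{AB15b} or transitive relations \cite{Rud16}.

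The first new idea in our proof is that a prequadratic system can force a doubly exponential number to have an exact value, by playing upper bounds against Sylvester's identity for unit fractions \cite{Syl80}. This gives exact multiplication of doubly exponential numbers. The second is to combine two classical techniques to show that such arithmetic captures NEXPTIME. One is the use of quadratic congruences to encode subsets, from Manders and Adleman \cite{MA78}. The other is the simulation of polynomial space by multiplication and division, from Bertoni, Mauri and Sabadini \cite{BMS85}. For non-key FDs we encode group relations by triangles, as in the Dowling geometries of K\"uhne and Yashfe \cite{KY22}. Variables with a fixed small domain were used to obtain undecidability for network coding by Li \cite{Li21}.

\paragraph{Paper structure.}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:overall} states the results on FQA. Sections~\ref{sec:mult} and~\ref{sec:bounded} prove Theorem~\ref{thm:main}. Section~\ref{sec:keys} treats keys, Section~\ref{sec:cyclic} cyclic queries, and Section~\ref{sec:fds} non-key FDs. The proofs that are not given in the text are in the appendix.

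\section{Background}\label{sec:background}

\paragraph{Instances.}
An \emph{instance} is a set of facts $R(a_1,\dots,a_r)$ over a relational schema. We write $R^p$ for the $p$-th \emph{position} of $R$, and identify a unary relation with its only position. The \emph{column} $\pi_{R^p}(I)$ is the set of values that occur at $R^p$ in $I$. We write $I_R$ for the set of $R$-facts of $I$.

\paragraph{Constraints.}
A \emph{disjunctive UID} $P\subseteq Q_1\cup\dots\cup Q_m$, where $P$ and the $Q_i$ are positions, requires every value of column $P$ to occur in one of the columns $Q_i$. It is a \emph{UID} if $m=1$.

An \emph{FD} $L\to P$, for a non-empty set $L$ of positions of $R$ and a position $P$ of $R$, requires $R$-facts that agree on $L$ to agree on $P$. A \emph{key} of $R$ is a set $K$ of its positions on which no two distinct $R$-facts may agree. It is \emph{composite} if $|K|\ge2$. We allow $K=\emptyset$, which says that $R$ has at most one fact; we then call $R$ a \emph{singleton}. This degenerate case is excluded in \cite{AB15}. We speak of \emph{primary keys} when at most one key is declared per relation.

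We also use two forms of ``at most two''. The \emph{number restriction} $R^p\totwo R^q$, a numerical dependency in the sense of \cite{GM85}, requires each value at $R^p$ to co-occur in $R$ with at most two values at $R^q$. A \emph{Boolean domain} is a unary relation that may have at most two facts.

\paragraph{Queries.}
Queries are Boolean conjunctive queries (CQs) or finite unions of them (UCQs). We often use the fixed query
\[
q_0:\ \exists x\ A(x)\wedge B(x).
\]

\paragraph{QA problems.}
A \emph{countermodel} for $(I,\Sigma,q)$ is a finite instance $J\supseteq I$ that satisfies $\Sigma$ and violates $q$. FQA asks, given a finite $I$, constraints $\Sigma$ and a query $q$, whether there is no countermodel. UQA is defined in the same way with $J$ possibly infinite. Thus FQA for $q_0$ is the complement of finite satisfiability with one disjointness constraint.

\paragraph{Prequadratic systems.}
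A \emph{prequadratic system} is a finite set of linear inequalities with integer coefficients in binary, and of inequalities $x\le yz$ between variables. Solutions range over $\NN=\{0,1,\dots\}$. We use the following upper bound.

\begin{theorem}[\cite{GMWK}]\label{thm:gmwk}
Solvability of prequadratic systems is in NEXPTIME.
\end{theorem}

A system is \emph{basic} if it consists of one constraint $o=1$ and of constraints
\[
x\le y+z,\qquad y+z\le x,\qquad x\le yz,
\]
where the two summands of a sum are distinct variables. The systems that we construct contain only sums and products of variables and of the constant $1$. They are made basic in logarithmic space by naming partial sums, copying repeated summands, and writing $x\le y$ as $x\le y\cdot o$. A basic system is \emph{finitary} if all of its solutions in cardinal numbers are finite.

\section{Main Results and Overall Approach}\label{sec:overall}

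We obtain three results on FQA. In the first two, keys may be empty.

\begin{theorem}[Keys]\label{thm:keys}
FQA for $q_0$ under disjunctive UIDs and keys is decidable. For primary keys it is coNEXPTIME-complete, and it is in coNP if moreover no key is composite.
\end{theorem}

\begin{theorem}[Cyclic queries]\label{thm:cyclic}
FQA for UCQs under disjunctive UIDs and keys is undecidable, even with only one composite key and one singleton.
\end{theorem}

\begin{theorem}[Non-key FDs]\label{thm:fds}
FQA for $q_0$ under UIDs and FDs becomes undecidable if we add either \textup{(a)} number restrictions $R^p\totwo R^q$, or \textup{(b)} one Boolean domain. In case \textup{(a)}, UQA is in NP for arbitrary CQs.
\end{theorem}

A Boolean domain can be expressed by a disjunctive UID into two singletons. So Theorem~\ref{thm:keys} extends neither to UCQs nor to FDs.

All of our lower bounds follow one principle. A composite key says that a table has \emph{at most} one entry per cell. If the remaining constraints force it to have at least as many entries as cells, then it has \emph{exactly} one entry per cell. In arithmetical terms, $x\le yz$ becomes $x=yz$.

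For Theorem~\ref{thm:main} we apply this principle to numbers. An \emph{equation system} is a finite set of equations of the forms $x=1$, $x=y+z$ and $x=yz$ over $\NN$. Section~\ref{sec:mult} shows that prequadratic systems simulate equation systems up to a doubly exponential bound. Section~\ref{sec:bounded} shows that this is enough for NEXPTIME.

\section{From Inequalities to Equations}\label{sec:mult}

It is easy to bound a variable from above by a doubly exponential number, using repeated squaring. The difficulty is to force it to be that large, since an inequality $x\le yz$ is always satisfied by taking $x$ small.

Define $t_1=1$ and $t_{i+1}=t_i(t_i+1)$. The numbers $t_i+1=2,3,7,43,\dots$ form Sylvester's sequence. We have $t_{k+2}\ge 2^{2^k}$ and $t_{m+1}=\prod_{i\le m}(t_i+1)$. Since $1/(t_i+1)=1/t_i-1/t_{i+1}$, we also have
\begin{equation}\label{eq:sylvester}
\sum_{i=1}^m\frac1{t_i+1}+\frac1{t_{m+1}}=1 .
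\end{equation}
An inequality $u\le w\cdot v$ says that the fraction $w/u$ is at least $1/v$. If several such fractions must fit within~$1$, their denominators are pushed upwards.

\begin{lemma}[Sylvester]\label{lem:sylvester}
For $m\ge1$, the following system has exactly one solution, and in this solution $u_i=t_i$ for all $i$:
\begin{gather*}
u_1=1,\qquad w_1+\dots+w_m+1\le u_{m+1},\\
u_{i+1}\le u_i(u_i+1)\quad\text{and}\quad u_{m+1}\le w_i(u_i+1)\qquad\text{for } 1\le i\le m.
\end{gather*}
\end{lemma}

\begin{proof}
In any solution we have $u_i\le t_i$ by induction on $i$, and $u_{m+1}\ge1$. Dividing the linear inequality by $u_{m+1}$ gives
\[
1\ \ge\ \sum_{i=1}^m\frac{w_i}{u_{m+1}}+\frac1{u_{m+1}}
\ \ge\ \sum_{i=1}^m\frac1{u_i+1}+\frac1{u_{m+1}}
\ \ge\ \sum_{i=1}^m\frac1{t_i+1}+\frac1{t_{m+1}}\ =\ 1 .
\]
Equality therefore holds term by term. So $u_i=t_i$ and $w_i=t_{m+1}/(t_i+1)$. Conversely, these values are integers, and they form a solution by \eqref{eq:sylvester}.
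\end{proof}

\begin{example}
For $m=3$ the solution is $u=(1,2,6,42)$ and $w=(21,14,6)$. It corresponds to $\frac12+\frac13+\frac17+\frac1{42}=1$.
\end{example}

The Sylvester Lemma already shows that the smallest solution of a prequadratic system can have exponentially many bits. It also provides a rectangle with sides $u_m$ and $u_m+1$ whose area $u_{m+1}$ is known exactly. Cutting this rectangle into four parts gives every smaller product.

\begin{proposition}[Exact multiplication]\label{prp:mult}
Given an equation system $E$ and a number $k$ in unary, one can compute in logarithmic space a finitary basic system that is solvable if and only if $E$ has a solution with all values at most $t_{k+2}$.
\end{proposition}

\begin{proof}
Take the system of the Sylvester Lemma for $m=k+2$. Add the linear equations of $E$, and the inequality $x\le u_m$ for every variable $x$ of $E$. For each equation $x=yz$ of $E$, add fresh variables $y',z',x_1,x_2,x_3$ and the constraints
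\begin{gather*}
y+y'=u_m,\qquad z+z'=u_m+1,\qquad x+x_1+x_2+x_3=u_{m+1},\\
x\le yz,\qquad x_1\le yz',\qquad x_2\le y'z,\qquad x_3\le y'z'.
\end{gather*}
The four products add up to $u_m(u_m+1)=u_{m+1}$. So in any solution the four inequalities are equalities, and $x=yz$. Conversely, a solution of $E$ bounded by $t_m$ extends to the new system by choosing $y',z',x_1,x_2,x_3$ to make them equalities.

In a solution in cardinal numbers, the $u_i$ are finite by induction, and every other variable is at most $u_{m+1}$. The variables added to make the system basic are equal to sums of these, so the result is finitary.
\end{proof}

\section{Bounded Equations}\label{sec:bounded}

This section proves the following statement.

\begin{proposition}[Bounded equations]\label{prp:bounded}
For every language $L$ in NEXPTIME, one can compute in logarithmic space from a word $w$ an equation system $E$ and a number $k$ in unary with the following property. If $w\in L$, then $E$ has a solution with all values at most $2^{2^k}$. If $w\notin L$, then $E$ has no solution.
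\end{proposition}

A single unknown of this size can hold a certificate of exponential length. The obstacle is to check the certificate with polynomially many arithmetic operations, which give no direct access to all of its bits. We store the bits as residues instead, so that one congruence checks them all.

\subsection{Certificates as idempotents}

\textsc{Subset Sum} asks, given natural numbers $d_1,\dots,d_n$ and $d$ in binary, whether $d$ is the sum of the $d_i$ over some set of indices. It is NP-complete under logarithmic space reductions.

\begin{lemma}[Idempotents]\label{lem:idem}
From an instance of \textsc{Subset Sum} with target $d$, one can compute in logarithmic space numbers $M,C,D$ such that the instance is positive if and only if some $e<M$ satisfies
\begin{equation}\label{eq:test}
e^2\bmod M=e\qquad\text{and}\qquad\big\lfloor D\cdot(Ce\bmod M)/M\big\rfloor=d .
\end{equation}
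\end{lemma}

\begin{proof}
We may assume $n\ge1$. Let $D=1+\sum_i d_i$, and let $\ell$ be the bit length of $nD$. Let $p_i$ be the $i$-th prime, and set
\[
q_i=p_i^{\,\ell}\ge nD,\qquad c_i=\lceil d_iq_i/D\rceil,\qquad M=\prod_i q_i,\qquad C=\sum_i c_i\,M/q_i .
\]
These numbers are computable in logarithmic space, because division and iterated sums and products are \cite{HAB02}.

Since $q_i$ is a prime power, it divides $e(e-1)$ exactly when $e$ is $0$ or $1$ modulo $q_i$. By the Chinese remainder theorem, the solutions $e<M$ of $e^2\bmod M=e$ therefore correspond bijectively to the sets $S=\{i\mid e\equiv1\pmod{q_i}\}$. For such an $e$ we have
\[
Ce\equiv M\sum_{i\in S}c_i/q_i\pmod M .
\]
Write $d_S=\sum_{i\in S}d_i$. From $d_i/D\le c_i/q_i<d_i/D+1/(nD)$ we get
\[
\frac{d_S}D\ \le\ \sum_{i\in S}\frac{c_i}{q_i}\ <\ \frac{d_S+1}D\ \le\ 1 .
\]
Hence $Ce\bmod M=M\sum_{i\in S}c_i/q_i$, and the floor in \eqref{eq:test} equals $d_S$.
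\end{proof}

\subsection{Printing large constants}

We will apply the Idempotents Lemma to instances of exponential size, so we need short descriptions of $M$, $C$, $D$ and $d$. A \emph{program} is a sequence of instructions. Each produces the constant~$1$, or applies to two earlier values one of the operations $+$, $-$, $\times$, integer quotient and remainder. Our programs never produce negative values or divide by zero. All values of a program of length $\ell$ are at most $2^{2^\ell}$.

\begin{lemma}[Printing]\label{lem:print}
Let $\varphi(x_1,\dots,x_n)$ be a prenex quantified Boolean formula. One can compute in logarithmic space a program whose last value is $\sum_{i<2^n}\varphi(i)\,2^i$, where $\varphi(i)\in\{0,1\}$ is the truth value of $\varphi$ on the binary digits of $i$.
\end{lemma}

This is a form of the simulation in \cite{BMS85}, and we give a direct proof in Appendix~\ref{apx:print}. We represent a truth table by the polynomial that has it as its list of coefficients. The main step computes the coefficientwise product of two such polynomials, evaluated at a given point, from their values at one much larger point.

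\begin{proof}[Proof of the Bounded Equations Proposition]
Pad the words of $L$ to exponential length, so as to obtain a language in NP. Reduce this language to \textsc{Subset Sum} in logarithmic space, and apply the Idempotents Lemma. For a word $w$ we obtain numbers $M,C,D,d$ of at most $2^n$ bits, where $n$ is polynomial in $|w|$, such that $w\in L$ if and only if some $e<M$ satisfies \eqref{eq:test}.

The padded word need not be stored, so the $i$-th bit of each of the four numbers is computable from $w$ and $i$ in space polynomial in $|w|$. Apply the logarithmic space reduction from polynomial space computations to quantified Boolean formulas \cite{SM73}, leaving the input bits that hold $i$ as free variables. This gives, for each number, a formula that defines its bits. The Printing Lemma turns these formulas into programs for $M$, $C$, $D$ and $d$. Append instructions that evaluate the left-hand sides of \eqref{eq:test} on an unknown $e$. Let $\ell$ be the total length.

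Now introduce a variable for each instruction. Write a subtraction $x=y-z$ as $y=x+z$. Write the quotient $x$ and remainder $r$ of $y$ by $z$ as $y=xz+r$ and $r+s+1=z$, with $s$ fresh. Express $e<M$ as $e+s'+1=M$, and add the two equalities of \eqref{eq:test}. After naming subterms, this is an equation system $E$.

For each $e<M$, the equations for the instructions determine all other variables, and their values are at most $2^{2^\ell}$. The last two equalities hold exactly when $e$ satisfies \eqref{eq:test}. So we can take $k=\ell$.
\end{proof}

Combining Propositions~\ref{prp:bounded} and~\ref{prp:mult}, with $t_{k+2}\ge2^{2^k}$, we obtain:

\begin{corollary}\label{cor:basic}
Every language in NEXPTIME reduces in logarithmic space to the solvability of finitary basic systems.
\end{corollary}

Together with Theorem~\ref{thm:gmwk}, this proves Theorem~\ref{thm:main}. Corollary~\ref{cor:apps}(a) follows from the polynomial equivalence proved in \cite{AFL08}. For Corollary~\ref{cor:apps}(b), the upper bound is in \cite{GMWK}. Appendix~\ref{apx:tarski} proves the lower bound by encoding basic systems of exponential size.

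\section{Keys}\label{sec:keys}

We now prove Theorem~\ref{thm:keys}. The only use of the query $q_0$ is to add cardinalities.

\begin{lemma}[Sum gadget]\label{lem:sum}
For positions $P,Q,T$, where $P=Q$ is allowed, there are UIDs and unary primary keys, involving fresh relations and $A,B$, with the following properties. Every finite instance that satisfies them and violates $q_0$ has $|\pi_P|+|\pi_Q|\le|\pi_T|$. Conversely, every finite instance that satisfies this inequality can be extended to satisfy them by filling the fresh relations and adding two disjoint sets of fresh values to $A$ and $B$.
\end{lemma}

\begin{proof}
Take fresh binary relations $E$, $F$ and $G$, each with its second position as key, and the UIDs
\[
P\subseteq E^1,\quad Q\subseteq F^1,\quad E^2\subseteq A,\quad F^2\subseteq B,\quad E^2\subseteq G^1,\quad F^2\subseteq G^1,\quad G^2\subseteq T .
\]
The keys give $|\pi_P|\le|\pi_{E^2}|$, $|\pi_Q|\le|\pi_{F^2}|$ and $|\pi_{G^1}|\le|\pi_T|$. If $q_0$ fails, then $\pi_{E^2}$ and $\pi_{F^2}$ are disjoint subsets of $\pi_{G^1}$, which proves the inequality. Conversely, let $E$ and $F$ be bijections from $\pi_P$ and $\pi_Q$ onto disjoint fresh sets, and let $G$ inject their union into $\pi_T$.
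\end{proof}

\paragraph{Lower bound.}
Given a basic system, take a unary relation $U_x$ for each variable $x$, and translate the constraints as follows.
\begin{itemize}
\item For $o=1$, declare $U_o$ a singleton, and let $I=\{U_o(a)\}$.
\item For $y+z\le x$, use a sum gadget on $U_y,U_z,U_x$.
\item For $x\le y+z$, take a fresh binary $R$ with key $\{R^2\}$, and require $U_x\subseteq R^1$ and $R^2\subseteq U_y\cup U_z$.
\item For $x\le yz$, take a fresh ternary $R$ with key $\{R^2,R^3\}$, and require $U_x\subseteq R^1$, $R^2\subseteq U_y$ and $R^3\subseteq U_z$.
\end{itemize}
In a countermodel for $q_0$, the sizes of the $U_x$ solve the system. Conversely, given a solution, take pairwise disjoint sets $U_x$ of these sizes. Let each fresh relation $R$ be the graph of an injection from $U_x$ into $U_y\cup U_z$ or $U_y\times U_z$, and complete the sum gadgets. The result is a countermodel. By Corollary~\ref{cor:basic}, FQA for $q_0$ is coNEXPTIME-hard under primary keys.

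\paragraph{Upper bounds.}
Disjunctive UIDs and $q_0$ only restrict the set of positions at which each value occurs. Keys only restrict the sizes of the columns of each relation. With one key per relation, the latter restrictions are prequadratic, and Theorem~\ref{thm:gmwk} applies (Appendix~\ref{apx:primary}).

With several keys there is no such simple description. We then fix the sizes of bounded columns one at a time. When all remaining columns are unbounded, a key with two unbounded positions can be satisfied by shuffling values, in the spirit of \cite{AB15}. The other keys are described by linear constraints (Appendix~\ref{apx:several}).

\section{Cyclic Queries}\label{sec:cyclic}

By Theorem~\ref{thm:keys}, keys and $q_0$ cannot enforce products of unbounded size. Cyclic queries can, and this proves Theorem~\ref{thm:cyclic}.

We use a finite set $C$ that contains a path $c_0,\dots,c_n$ starting at a singleton. A table has rows and columns indexed by $C$, and a composite key allows at most one cell for each pair. We fill the rows $c_0,\dots,c_n$ in turn. An injection sends the $|C|$ cells of row $c_i$ to cells that should lie in row $c_{i+1}$. If they do, then that row is full, by counting.

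To check that they do, the query must detect a cell in a wrong row, and this requires an inequality test. The full row $c_i$ provides one: its off-diagonal cells carry a mark, so the query can see that a given element of $C$ differs from $c_i$. Each row thus certifies the next. The resulting grid is used to encode a tiling problem (Appendix~\ref{apx:cyclic}).

Apart from the composite key, all the constraints can be stated in the description logic $\mathcal{ALCOIF}$ after reifying the table. For that logic, UQA is decidable \cite{RG10}.

\section{Non-Key FDs}\label{sec:fds}

We last turn to Theorem~\ref{thm:fds}. Suppose that a relation $R$ has $k$ two-valued positions $\bar t$, and that $\bar t$ together with a position $x$ is a key. Then each value at $x$ occurs in at most $2^k$ facts. A chain of $k$ sum gadgets forces $|R|\ge2^k|\pi_x|$. In a finite instance, each value at $x$ then occurs with \emph{every} combination of bits.

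Counting thus demands many facts that share a value at the same position, which UIDs alone never do. Non-key FDs force these facts to share further values. We use this to make the facts of $R$ describe permutations of a finite set that satisfy prescribed group relations. Undecidability follows from Slobodskoi's theorem on finite groups \cite{Slo81}. The details are in Appendix~\ref{apx:fds}.

\section{Conclusion}

We have shown that inequalities $x\le yz$ and linear constraints define exact arithmetic on doubly exponential numbers, and that this arithmetic captures NEXPTIME. This determines the complexity of prequadratic systems, of XML consistency with primary keys and unary foreign keys, and of Tarskian set constraints. For FQA, it shows that the harmlessness of composite keys in \cite{AB15} depends on the absence of cardinality bounds. With such bounds, keys remain decidable for the disjointness query, while cyclic queries and non-key FDs each lead to undecidability.

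We have not determined the complexity of Theorem~\ref{thm:keys} with several keys per relation, nor the status of UQA for the constraints of Theorem~\ref{thm:cyclic}. Our lower bounds all use a singleton or an ``at most two'' constraint, so they do not apply to disjunctive UIDs with ordinary FDs alone.

\appendix

\section{Proofs for Section~\ref{sec:bounded}: Bounded Equations}

\subsection{Proof of the Printing Lemma (Lemma~\ref{lem:print})}\label{apx:print}

Let $x_{n+1},\dots,x_m$ be the quantified variables, from outermost to innermost. Rewrite $\varphi$ using only $\neg$, $\wedge$ and $\forall$, and let $N=2^m$.

Each subformula has a \emph{scope} $j$, and is viewed as a function of $x_1,\dots,x_j$. Subformulas of the matrix have scope $m$. A negation has the scope of its argument, and $\forall x_j\,\chi$ has scope $j-1$. For $\chi$ of scope $j$, define
\[
P_\chi(X)=\sum_{i<2^j}\chi(i)X^i ,
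\]
where $x_1$ is the least significant bit of $i$. We must compute $P_\varphi(2)$. A power with exponent $2^h$ costs $h$ squarings.

\paragraph{Coefficientwise products.}
Let $a(X)=\sum_i a_iX^i$ and $b(X)=\sum_j b_jX^j$ have coefficients in $\{0,1\}$ and degree less than $N$. Given $Z\ge2$, set
\[
W=Z^N,\qquad V=ZW,\qquad U=V^{N+1}.
\]
We claim that $\sum_i a_ib_iZ^i$ can be computed from $Z$, $a(U)$ and $b(U)$ with $O(m)$ instructions.

First, $a(U)\equiv a(V)\pmod{U-V}$, and $a(V)<V^N\le U-V$. Hence
\[
a(V)=a(U)\bmod(U-V).
\]
Second, let $b^*=\sum_j b_jW^{N-j}$. We have $W^Nb(U)=\sum_j b_jW^{N-j}(UW)^j\equiv b^*\pmod{UW-1}$, and $b^*<W^{N+1}\le UW-1$. Hence
\[
b^*=W^Nb(U)\bmod(UW-1).
\]
Finally,
\[
a(V)\,b^*=\sum_{i,j}a_ib_jZ^i\,W^{N+i-j}.
\]
The coefficient of each power of $W$ in this sum is at most $\sum_{i<N}Z^i<W$. These coefficients are therefore the digits of the product in base $W$. The digit of $W^N$ is
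\[
\big\lfloor a(V)\,b^*/W^N\big\rfloor\bmod W=\sum_i a_ib_iZ^i ,
\]
which proves the claim.

\paragraph{The program.}
We compute $P_\chi(Z)$ from a previously computed $Z\ge2$, by induction on $\chi$. In the last two cases, $U$ is obtained from $Z$ as above.
\begin{itemize}
\item For a variable $x_l$, we have $P_{x_l}(Z)=Z^{2^{l-1}}\prod_{h\le m,\,h\ne l}(1+Z^{2^{h-1}})$.
\item For $\chi$ of scope $j$, we have $P_{\neg\chi}(Z)=\prod_{h\le j}(1+Z^{2^{h-1}})-P_\chi(Z)$.
\item For $\chi_1\wedge\chi_2$, compute $P_{\chi_1}(U)$ and $P_{\chi_2}(U)$, and apply the claim.
\item For $\forall x_j\,\chi$, write $P_\chi(X)=a(X)+X^{2^{j-1}}b(X)$, where $a$ and $b$ have degree less than $2^{j-1}$. Compute $P_\chi(U)$. Its remainder and quotient by $U^{2^{j-1}}$ are $a(U)$ and $b(U)$. Now apply the claim.
\end{itemize}
Each occurrence of a subformula is evaluated at only one point, and contributes $O(m)$ instructions. These follow a fixed pattern and refer only to the instructions of its parent and children. So the program can be output in logarithmic space during a traversal of the formula. \qed

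\subsection{Proof of Corollary~\ref{cor:apps}(b) (Tarskian set constraints)}\label{apx:tarski}

We recall the part of the language of \cite{GMWK} that we need. Set expressions are built with Boolean operations from class symbols, from constants, which denote one-element sets, and from terms $f(C_1,\dots,C_r)$. Such a term denotes the image of $C_1\times\dots\times C_r$ under a total function $f$. Constraints are inclusions between expressions. The question is whether they hold in some structure, finite or infinite.

Let $L$ be in 2NEXPTIME. By padding and Corollary~\ref{cor:basic}, each word $w$ gives a finitary basic system of exponential size that is solvable if and only if $w\in L$. Each symbol of this system is computable in space polynomial in $|w|$.

Replace the occurrences of each variable by distinct copies, and tie the copies together by a cycle of inequalities $v_1\le v_2\le\dots\le v_1$. Besides $o=1$, there are now three groups of constraints: cycle inequalities, sum inequalities and product inequalities. Give the first two groups a unary function symbol each, and the third a binary one. Number the constraints from $1$. Within a group, a variable occurs in at most one left-hand side and at most one right-hand side.

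The \emph{record} of a variable lists its name and the following numbers for each group, with $0$ meaning none:
\begin{itemize}
\item its \emph{left number}: the constraint that has the variable on its left-hand side;
\item for each argument place $i$ of the group's function symbol, its $i$-th \emph{right number}: the constraint that has the variable on its right-hand side, as $i$-th factor in the case of products.
\end{itemize}
Records are bit strings of polynomial length, and can be recognized in polynomial space. We use one class symbol per bit, and a class $\rel{Var}$. The value of a variable will be the number of elements of $\rel{Var}$ that carry its record. Two inclusions say that the set of these elements for $o$ is the set denoted by a constant.

\paragraph{Enforcing the inequalities.}
Consider a group, with function symbol $h$. Let $\rel{Left}$ be the set of elements of $\rel{Var}$ whose left number is not $0$. Let $L_j$ and $R_{i,j}$ be the classes for bit $j$ of the left number and of the $i$-th right number. We require $\rel{Left}\subseteq h(\rel{Var},\dots,\rel{Var})$, and for all $i$ and $j$,
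\[
h(\dots,\rel{Var}\cap R_{i,j},\dots)\cap\rel{Left}\subseteq L_j,\qquad
h(\dots,\rel{Var}\cap\neg R_{i,j},\dots)\cap\rel{Left}\subseteq\neg L_j .
\]
Here the displayed argument is the $i$-th, and any other argument is $\rel{Var}$.

Every element with left number $\kappa\ne0$ is then the image of a tuple whose $i$-th entry has $i$-th right number $\kappa$, for each $i$. Distinct elements are images of distinct tuples, so constraint $\kappa$ holds between cardinalities. Conversely, suppose that all the constraints of the group hold. The sets of such tuples for different $\kappa$ are disjoint, so we can let $h$ map a subset of each onto the corresponding elements. We send all remaining tuples to a dummy element that belongs to no class.

\paragraph{Enforcing valid records.}
Fix a deterministic polynomial space machine that recognizes records and always halts. Use a class $\rel{Conf}$, and class symbols $B_j$ for the bits of a configuration. Boolean inclusions say that each element of $\rel{Var}$ is in $\rel{Conf}$ and carries the initial configuration for its record bits, and that no element of $\rel{Conf}$ carries a rejecting configuration.

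Let $\rel{Run}$ be the non-accepting part of $\rel{Conf}$, and let $N_j$ be a Boolean expression for bit $j$ of the next configuration. With a further unary symbol $g$, require
\[
\rel{Run}\subseteq g(\rel{Conf}),\qquad
g(\rel{Conf}\cap B_j)\cap\rel{Run}\subseteq N_j,\qquad
g(\rel{Conf}\cap\neg B_j)\cap\rel{Run}\subseteq\neg N_j .
\]
The run from the record bits of any element of $\rel{Var}$ then never rejects, so these bits form a record. Conversely, given elements that carry records, we satisfy these inclusions by giving each a private chain of new elements outside $\rel{Var}$ that spells out its run. The function $g$ maps each new element to its predecessor in the chain, and all other elements to the dummy.

The set constraints have polynomial size. A solution of the system gives a model. A model gives a solution in cardinal numbers, which is finite because the system is finitary. \qed

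\section{Proofs for Section~\ref{sec:keys}: Keys}

If $I$ violates a key there is no countermodel, so we assume that it does not.

The \emph{profile} of a value in an instance is the set of positions at which it occurs. A set of positions is \emph{admissible} if it does not contain both $A$ and $B$, and if it meets the right-hand side of every disjunctive UID whose left-hand side it contains. An instance satisfies the disjunctive UIDs and violates $q_0$ exactly when all of its profiles are admissible.

In both proofs below, we first guess an admissible profile for each value of $I$, containing the positions at which this value occurs in $I$. We introduce an unknown for the number of further values with each admissible profile. The size $n_P$ of the column at position $P$ is then a linear expression in these unknowns. We call the resulting equations the \emph{profile equations}.

Column sizes $(n_1,\dots,n_r)$ are \emph{realizable} for $R$ if some relation contains $I_R$, satisfies the keys of $R$, and has columns of these sizes. Keys compare values only within a column. So the values of each column $j$ outside $\pi_j(I_R)$ can be renamed at will, independently of the other columns. It follows that a countermodel exists if and only if, for some guess, the profile equations have a solution whose column sizes are realizable for every relation.

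\subsection{Proof of Theorem~\ref{thm:keys} for primary keys}\label{apx:primary}

Eisenbrand and Shmonin \cite{ES06} proved that a non-negative integer combination of vectors in $\{0,1\}^s$ is also such a combination of at most $2s\log_2(4s)$ of them. As in \cite{KR07}, we apply this to the characteristic vectors of profiles. We may thus guess polynomially many admissible profiles and use only those.

Also guess which relations are empty; they must have no facts in $I$. Require their column sizes to be $0$, and all other column sizes to be at least $1$. For a non-empty relation with no key, the sizes are always realizable. For a non-empty relation $R$ with key $K$, we claim that they are realizable exactly when
\begin{equation}\label{eq:realizable}
n_j-|\pi_j(I_R)|+|I_R|\ \le\ \prod_{i\in K}n_i\qquad\text{for all }j\notin K .
\end{equation}
The condition is necessary, since each value of column $j$ outside $\pi_j(I_R)$ needs its own fact outside $I_R$, and distinct facts differ on $K$. For sufficiency, create one fact for each tuple in the product of the key columns, using the fact of $I_R$ when there is one. By \eqref{eq:realizable}, there are enough new facts to place all the missing values of each column $j\notin K$. Fill the remaining entries with any values of the appropriate column.

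With one auxiliary variable per partial product, we obtain a prequadratic system of polynomial size. By Theorem~\ref{thm:gmwk}, the existence of a countermodel is in NEXPTIME. If no key is composite, the system is linear and the problem is in NP. \qed

\subsection{Proof of Theorem~\ref{thm:keys} for several keys}\label{apx:several}

We describe a branching procedure. Its state is a set of \emph{fixed} positions, initially empty, with a value $n_P$ for each. In each state we build a linear system $\calL$ over $\NN$ that contains the profile equations and the fixed values.

\paragraph{The linear system.}
If all positions of a relation are fixed, test realizability by exhaustive search, and abandon the branch if the test fails. Now let $R$ be any other relation, and let $F$ be its set of fixed positions. For $j\in F$, choose a set $D_j\supseteq\pi_j(I_R)$ of size $n_j$, abandoning the branch if $n_j$ is too small. A \emph{label} is a tuple $\beta\in\prod_{j\in F}D_j$. An unknown $m_\beta$ counts the \emph{new} $R$-facts, meaning those outside $I$, that have label $\beta$. Let $m=\sum_\beta m_\beta$. We add the following constraints.
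\begin{enumerate}
\item For $j\in F$ and $v\in D_j\setminus\pi_j(I_R)$, require $\sum_{\beta:\beta_j=v}m_\beta\ge1$.
\item For $j\notin F$, require $n_j-|\pi_j(I_R)|\le m$.
\item If $F$ contains a key, require $m$ to be at most the number of labels.
\item Otherwise, call $j\notin F$ \emph{tight} if $F\cup\{j\}$ contains a key. Two labels are \emph{compatible} for $j$ if they differ on $K\setminus\{j\}$ for every key $K\subseteq F\cup\{j\}$. The new facts that share a value at a tight position $j$ must have distinct, pairwise compatible labels.

For each non-empty set $\Gamma$ of pairwise compatible labels, an unknown $y_{j,\Gamma}$ counts the values outside $\pi_j(I_R)$ for which this set of labels is $\Gamma$. For each $v\in\pi_j(I_R)$, we use unknowns $y_{j,v,\Gamma}$ with sum $1$. Here $\Gamma$ ranges over the possibly empty sets of pairwise compatible labels that are also compatible with the labels of the facts of $I_R$ that have $v$ at $j$. Require
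\[
n_j=|\pi_j(I_R)|+\sum_\Gamma y_{j,\Gamma},\qquad
m_\beta=\sum_{\Gamma\ni\beta}\Big(y_{j,\Gamma}+\sum_v y_{j,v,\Gamma}\Big).
\]
\end{enumerate}
Every countermodel with the guessed profiles and the fixed column sizes gives a solution of $\calL$.

If $\calL$ has no solution, abandon the branch. If $n_P$ is bounded on the solutions of $\calL$ for some unfixed $P$, fix $P$ and branch over its possible values. These tests and values are computable in Presburger arithmetic. In the remaining case, accept. The procedure terminates, because each step fixes a position, and it accepts on some branch if there is a countermodel. It remains to construct a countermodel from an accepting branch.

\paragraph{Scaling.}
Let $\mathbf x_0$ be a solution of $\calL$. For each unfixed $P$, the size $n_P$ is unbounded, so the homogeneous version of $\calL$ has a solution over $\NN$ with $n_P>0$. Adding these solutions gives one, $\mathbf x_1$, in which all unfixed $n_P$ are positive. By constraint~2, each relation with an unfixed position has $m>0$ in $\mathbf x_1$. So case~3 does not occur.

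The homogeneous system forces all $y_{j,v,\Gamma}$ to be $0$. On the other unknowns it is invariant under permutations of the sets $D_j$, and these permutations act transitively on the labels of each relation. Replacing $\mathbf x_1$ by the sum of its images, we may assume that every $m_\beta$ is positive in $\mathbf x_1$.

Consider the solution $\mathbf x_0+\lambda\mathbf x_1$ for large $\lambda$. For each relation $R$ with an unfixed position, add to $I_R$ a list of $m_\beta$ new facts with label $\beta$, for each $\beta$. Fill each tight position as prescribed by the unknowns $y$. At every other unfixed position $j$, distribute the $n_j-|\pi_j(I_R)|$ missing values as evenly as possible among the new facts. The columns now have the required sizes. Every key with exactly one unfixed position holds. The number of facts that share a value at an unfixed position is bounded independently of $\lambda$.

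\paragraph{Shuffling.}
A \emph{collision} consists of two facts of the list, not both in $I$, and two unfixed positions on which they agree. If there is no collision, all the remaining keys hold. Call two facts adjacent if they agree on some unfixed position. This graph has degree bounded independently of $\lambda$.

Given a collision, let $f$ be a new fact in it, and let $j$ be one of its two positions. As $m_\beta$ grows with $\lambda$, there is a new fact $f'$ with the same label as $f$ at distance at least $3$ from $f$. Exchange their values at $j$. This preserves the columns, the bound on degrees, and the set of labels attached to each value. It removes the chosen collision. It creates none, since a new collision would require a fact that was adjacent to both $f$ and $f'$. Repeating the operation removes all collisions. So the column sizes are realizable for every relation. \qed

\section{Proofs for Section~\ref{sec:cyclic}: Cyclic Queries}\label{apx:cyclic}

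We prove Theorem~\ref{thm:cyclic} by reduction from the following problem, which is undecidable by the usual encoding of halting computations as tilings \cite{vEB97}. The input is a finite set $\calT$ of tiles, relations $H,V\subseteq\calT^2$, and tiles $\tau_0,\tau_1$. The question is whether, for some $n$, the square $\{0,\dots,n\}^2$ can be tiled so that horizontal neighbours are in $H$, vertical neighbours are in $V$, and the cells $(0,0)$ and $(n,n)$ carry $\tau_0$ and $\tau_1$.

\paragraph{Constraints.}
The instance is $\{\rel{First}(c_0)\}$. A fact $T(f,x,p)$ says that cell $f$ lies in column $x$ and row $p$.
\begin{itemize}
\item $\rel{First}$ is a singleton, and $\rel{First}\subseteq C$.
\item Each of $\rel{Succ}^1$ and $\rel{Succ}^2$ is a key and is included in $C$. Moreover $C\subseteq\rel{First}\cup\rel{Succ}^2$ and $C\subseteq\rel{Last}\cup\rel{Succ}^1$.
\item $T$ has keys $\{T^1\}$ and $\{T^2,T^3\}$, and $T^2\subseteq C$ and $T^3\subseteq C$.
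\item $\rel{Init}$ has key $\{\rel{Init}^2\}$, with $C\subseteq\rel{Init}^1$ and $\rel{Init}^2\subseteq T^1$.
\item $\rel{Next}$ has key $\{\rel{Next}^2\}$, with $T^1\subseteq\rel{End}\cup\rel{Next}^1$ and $\rel{Next}^2\subseteq T^1$.
\item $T^1\subseteq\rel{Eq}\cup\rel{Neq}$ and $T^1\subseteq\bigcup_{\tau\in\calT}\rel{Tile}_\tau$.
\end{itemize}

\paragraph{Query.}
The query is the union of the following CQs, in which all variables are existentially quantified.
\begin{enumerate}
\item $\rel{First}(y),\ \rel{Succ}(x,y)$.
\item $\rel{Init}(x,f),\ T(f,y,p),\ \rel{Succ}(p',p)$.
\item $\rel{End}(f),\ T(f,x,p),\ \rel{Succ}(p,p')$.
\item $\rel{Next}(f,g),\ T(g,y,r),\ \rel{First}(r)$.
\item $\rel{Next}(f,g),\ T(f,x,p),\ T(g,y,r),\ \rel{Succ}(r',r),\ T(h,r',p),\ \rel{Neq}(h)$.
\item $\rel{Eq}(f),\ T(f,x,p),\ \rel{First}(p),\ \rel{Succ}(x',x)$.
\item $\rel{Eq}(f),\ T(f,x,p),\ \rel{First}(x),\ \rel{Succ}(p',p)$.
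\item $\rel{Eq}(f),\ T(f,x,p),\ \rel{Succ}(x',x),\ \rel{Succ}(p',p),\ T(h,x',p'),\ \rel{Neq}(h)$.
\item $T(f,x,p),\ T(g,x',p),\ \rel{Succ}(x,x'),\ \rel{Tile}_\tau(f),\ \rel{Tile}_{\tau'}(g)$, for $(\tau,\tau')\notin H$.
\item $T(f,x,p),\ T(g,x,p'),\ \rel{Succ}(p,p'),\ \rel{Tile}_\tau(f),\ \rel{Tile}_{\tau'}(g)$, for $(\tau,\tau')\notin V$.
\item $T(f,x,x),\ \rel{First}(x),\ \rel{Tile}_\tau(f)$, for $\tau\ne\tau_0$.
\item $T(f,x,x),\ \rel{Last}(x),\ \rel{Tile}_\tau(f)$, for $\tau\ne\tau_1$.
\end{enumerate}

\paragraph{From a tiling to a countermodel.}
Let $C=\{0,\dots,n\}$ with its usual successor, with first element $c_0=0$ and last element $n$. The cells are the pairs $(x,p)$. Let $\rel{Init}$ map $x$ to $(x,0)$, and let $\rel{Next}$ map $(x,p)$ to $(x,p+1)$ for $p<n$. Let $\rel{End}$ be the last row, $\rel{Eq}$ the diagonal, and $\rel{Neq}$ its complement. Mark each cell with its tile. All constraints hold, and none of the CQs has a match.

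\paragraph{From a countermodel to a tiling.}
The relation $\rel{Succ}$ is a partial injection on the finite set $C$. By CQ~1, $c_0$ has no predecessor, while every other element of $C$ has one. Following successors from $c_0$ thus gives distinct elements $c_0,\dots,c_n$, where $c_n$ has no successor and so is in $\rel{Last}$.

We prove by induction on $i\le n$ that row $c_i$ has a cell in every column $x\in C$, and that this cell is in $\rel{Neq}$ whenever $x\ne c_i$. By the composite key, the first part follows as soon as the row has $|C|$ distinct cells.

For $i=0$, the relation $\rel{Init}$ provides $|C|$ distinct cells. By CQ~2 their row has no predecessor, so it is $c_0$. If $x\ne c_0$, then $x$ has a predecessor. By CQ~6, the cell $(x,c_0)$ is then not in $\rel{Eq}$, so it is in $\rel{Neq}$.

Assume the claim for some $i<n$. By CQ~3, no cell of row $c_i$ is in $\rel{End}$. Choose a $\rel{Next}$-successor for each; by the key of $\rel{Next}$, these are $|C|$ distinct cells. Let $r$ be the row of one of them. By CQ~4, $r$ has a predecessor $r'\in C$. If $r'\ne c_i$, then the cell $(r',c_i)$ exists and is in $\rel{Neq}$, so CQ~5 has a match. Hence $r'=c_i$ and $r=c_{i+1}$, and row $c_{i+1}$ is full.

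Suppose now that a cell $(x,c_{i+1})$ with $x\ne c_{i+1}$ is in $\rel{Eq}$. By CQ~7, $x$ has a predecessor $x'$, and $x'\ne c_i$ because $x\ne c_{i+1}$. The cell $(x',c_i)$ is then in $\rel{Neq}$, so CQ~8 has a match. This contradiction completes the induction.

All cells $(c_j,c_i)$ therefore exist. Choose for each a tile with which it is marked. By CQs~9--12, this is a tiling. \qed

\section{Proofs for Section~\ref{sec:fds}: Non-Key FDs}\label{apx:fds}

\subsection{Proof of the undecidability claims of Theorem~\ref{thm:fds}}

By Slobodskoi's theorem \cite{Slo81}, it is undecidable whether a given word has a non-trivial image in some finite quotient of a given finitely presented group. Introducing generators for inverses and for the prefixes of the word and of the relators, we obtain the following undecidable problem.

The input is a finite set $S$ with an involution $s\mapsto\bar s$, elements $\varepsilon=\bar\varepsilon$ and $g\ne\varepsilon$ of $S$, and a set $\Theta\subseteq S^3$. The set $\Theta$ contains $(s,\bar s,\varepsilon)$, $(s,\varepsilon,\bar s)$ and $(\varepsilon,s,\bar s)$ for all $s\in S$. A \emph{solution} is a map $s\mapsto[s]$ into a finite group such that $[\varepsilon]=1$, $[g]\ne1$, and $[a][b][c]=1$ for all $(a,b,c)\in\Theta$. The question is whether there is a solution.

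Fix $k\ge1$ and a surjection $\theta:\{0,1\}^k\to\Theta$.

\paragraph{Constraints.}
We use a relation $R$ whose positions we name
\[
(\mathit{id},\ z,\ x_1,x_2,x_3,\ a,b,c,\ t_1,\dots,t_k),
\]
and write $\bar t$ for the last $k$ positions. We impose:
\begin{itemize}
\item for $i=1,2,3$, the key $\{x_i,\bar t\}$ and the FD $x_i\to z$;
\item the FDs $\bar t\to a$, $\bar t\to b$ and $\bar t\to c$;
\item the FDs $x_1a\to x_2$, $x_2b\to x_3$ and $x_3c\to x_1$;
\item in case (a), the restrictions $z\totwo t_j$ for all $j$; in case (b), the UIDs $t_j\subseteq\rel{Bool}$ for all $j$, where $\rel{Bool}$ is the Boolean domain.
\end{itemize}
We also take unary relations $U_0,\dots,U_{k-1}$, and write $U_k$ for the position $\mathit{id}$. We add the UIDs $x_i\subseteq U_0$ for $i=1,2,3$, and sum gadgets enforcing $2|\pi_{U_j}|\le|\pi_{U_{j+1}}|$ for $j<k$. All keys here are non-empty, so they are conjunctions of FDs.

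\paragraph{Instance.}
Choose $\bar u,\bar v\in\{0,1\}^k$ with $\theta(\bar u)=(\varepsilon,\varepsilon,\varepsilon)$ and $\theta(\bar v)=(g,\bar g,\varepsilon)$. Let $o,p,p'$ be distinct values. The instance consists of the following facts, with distinct identifiers in the first position:
\begin{gather*}
R(\cdot,z_0,o,o,o,\theta(\bar w),\bar w)\qquad\text{for all }\bar w\in\{0,1\}^k,\\
R(\cdot,z_0,p,p,p,\theta(\bar u),\bar u),\qquad R(\cdot,z_0,p,p',p,\theta(\bar v),\bar v).
\end{gather*}

\paragraph{From a solution to a countermodel.}
Let $G$ be the group of the solution. It acts on $X=G\sqcup\{o\}$ by right multiplication, fixing $o$. Identify $p$ with $1$ and $p'$ with $[g]$. For each $x\in X$ and $\bar w\in\{0,1\}^k$, with $\theta(\bar w)=(a,b,c)$, create the fact
\[
R(\cdot,\ z_0,\ x,\ x[a],\ x[a][b],\ a,b,c,\ \bar w)
\]
with its own identifier. The identifiers can be chosen so that these facts include the instance.

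The keys and FDs hold because group elements act by bijections and $[a][b][c]=1$. The positions $t_j$ take only the values $0$ and $1$. Take $U_0=X$, and fresh sets $U_j$ of size $2^j|X|$ for $0<j<k$. There are $2^k|X|$ identifiers, so the sum gadgets can be completed without satisfying $q_0$. In case (b), let $\rel{Bool}=\{0,1\}$.

\paragraph{From a countermodel to a solution.}
Fix $i\in\{1,2,3\}$. The facts that share a value at $x_i$ share their value at $z$, so they have at most two values at each $t_j$. By the key $\{x_i,\bar t\}$, there are at most $2^k$ of them. On the other hand, the sum gadgets give
\[
|R|\ \ge\ |\pi_{\mathit{id}}|\ \ge\ 2^k|\pi_{U_0}|\ \ge\ 2^k|\pi_{x_i}| .
\]
So every value at $x_i$ occurs there in exactly $2^k$ facts.

Now keep only the facts that have $z_0$ at position $z$, and let $X_i$ be the set of their values at $x_i$. Because of the instance, these facts have $\bar t\in\{0,1\}^k$ and $(a,b,c)=\theta(\bar t)$. Hence every element of $X_i$ occurs at $x_i$ with every triple of $\Theta$.

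Each $s\in S$ occurs in each coordinate of $\Theta$. So the FDs $x_1a\to x_2$, $x_2b\to x_3$ and $x_3c\to x_1$ define total functions
\[
\alpha_s:X_1\to X_2,\qquad\beta_s:X_2\to X_3,\qquad\gamma_s:X_3\to X_1 .
\]
We compose functions from left to right. For $(a,b,c)\in\Theta$, the three compositions $\alpha_a\beta_b\gamma_c$, $\beta_b\gamma_c\alpha_a$ and $\gamma_c\alpha_a\beta_b$ are identities. So all these functions are bijections.

The last two facts of the instance give $\alpha_\varepsilon(p)=p\ne p'=\alpha_g(p)$, so $\alpha_g\ne\alpha_\varepsilon$. Identify $X_1$, $X_2$ and $X_3$ along $\alpha_\varepsilon$ and $\beta_\varepsilon$. Then $\alpha_\varepsilon$, $\beta_\varepsilon$ and $\gamma_\varepsilon$ are the identity. The triples $(s,\varepsilon,\bar s)$ and $(\varepsilon,s,\bar s)$ give $\alpha_s=\gamma_{\bar s}^{-1}=\beta_s$. The triple $(s,\bar s,\varepsilon)$ gives $\alpha_{\bar s}=\alpha_s^{-1}=\gamma_{\bar s}$. Thus $\alpha_s=\beta_s=\gamma_s$ for all $s$, and $s\mapsto\alpha_s$ is a solution in the group of permutations of the finite set $X_1$. \qed

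\subsection{Proof of the UQA claim of Theorem~\ref{thm:fds}}

If $I$ violates an FD or a number restriction, every query is entailed. Otherwise, consider the chase of $I$ by the UIDs. It has the Unique Witness Property of \cite[Section~2]{AB15}: two distinct facts with the same value at the same position both belong to $I$.

A violation of an FD, or of a restriction $R^p\totwo R^q$, consists of distinct facts that share a value at some position. So the chase has no violation. As the chase is universal for the UIDs, UQA has the same answer as under the UIDs alone. That problem is in NP \cite[Section~3]{AB15}. \qed

\end{document}
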